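\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\epsilon}
\newcommand{\lef}{\mathsf{left}}
\newcommand{\rig}{\mathsf{right}}
\newcommand{\quit}{\mathsf{quit}}

\title{A Short Convergence Proof for Monte Carlo Tree Search\\
with Averaging in Simultaneous Move Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Kova\v{r}\'ik and Lis\'y (2015) states that Monte Carlo tree search with averaged updates and $\eps$-Hannan consistent selection approaches a subgame-perfect $2D(D+1)\eps$-equilibrium in every zero-sum simultaneous move game of depth $D$. We give a half-page proof, consisting of one two-sided inequality and one induction, with the constant $2D^2$. It applies when each node passes up the mean of the values it was updated with, which is the quantity that the original proof tracks. The algorithm as printed passes up the mean of the sampled payoffs instead. For that version the same proof gives the stated theorem when $\eps=0$ or $D\le 3$, and a constant of at most $3^D$ in general. We show by a counterexample that exponential growth is necessary there, so the printed quadratic bound is false for that version.
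\end{abstract}

\noindent\textbf{Keywords:} Monte Carlo Tree Search, Simultaneous Moves, Hannan Consistency, Subgame-Perfect Equilibrium

\section{Introduction}

Monte Carlo tree search (MCTS) in a simultaneous move game places two bandit algorithms at every node, one for each player, and trains them on simulated plays. In a single zero-sum matrix game, two algorithms with small regret approach an equilibrium. In a tree, the rewards at a node are produced by the algorithms below it, which are still learning, and one has to control how their errors travel upwards.

\citet{lisy2013} were the first to do this. They let every node return the mean of the values it receives, and proved convergence to a subgame-perfect $2D^2\eps$-equilibrium. \citet{kl2015} showed that convergence can fail without averaging. They also introduced the algorithm SM-MCTS-A, and their main result (Theorem~8) asserts that it converges with the constant $2D(D+1)$. The journal version \citep{kl2020} keeps this algorithm, and \citet{becker2025} build on it and use the same constant. We know of no shorter proof than those of 2013 and 2015, and of no correction to the latter.

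Both proofs first treat exact matrix games and then repeated games with error, before composing the results along the tree. The 2015 proof argues by contradiction in each of the first two stages and uses two separate inductions for the third. We show that one inequality can do the work of these stages. Writing the argument this way also exposes a step at which the 2015 proof identifies two different averages.

\subsection{Contributions}

We call the rule in which a node passes up the mean of its updates \emph{nested averaging}. This is the rule of \citet{lisy2013}, and it is the one to which the 2015 induction applies. We call the rule printed in the definition of SM-MCTS-A \emph{sample averaging}.

For nested averaging we prove the theorem for all $D$ and $\eps$, with the constant $2D^2$ (Theorem~\ref{thm:main}). The proof uses only the definitions and the minimax theorem. One more step covers sample averaging, with the constant $2\cdot3^{D-1}+2D-2$ (Theorem~\ref{thm:sample}).

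We do not prove the constant $2D(D+1)$ for sample averaging in general, because it is false: Theorem~\ref{thm:lower} gives an exponential lower bound. This also answers negatively, for SM-MCTS-A, the question of \citet[Section~5.1]{kl2015} whether a constant linear in $D$ suffices. The convergence proofs do not depend on the counterexample.

Several ingredients are borrowed. Induction on depth with a value error of $d\eps$, and the constant $2D^2$, are due to \citet{lisy2013}. Trapping the average payoff between the two players' regret bounds is the classical argument for matrix games \citep{freund1999}. In the counterexample, we take from \citet[Section~5.2]{kl2015} the idea of protecting a fixed script by random checks and a safe fallback, and that of telling nodes apart by their number of actions. The game and the script are new.

\subsection{Article outline}

Section~\ref{sec:bg} defines the games and the two averaging rules. Section~\ref{sec:conv} contains the convergence proofs and Section~\ref{sec:lower} the counterexample. Section~\ref{sec:concl} summarizes the bounds. The two technical lemmas needed for the counterexample are proved in the appendix.

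\section{Background}\label{sec:bg}

\subsection{Simultaneous move games}

A game is a finite tree. At an inner node $h$, player~1 chooses $i$ and player~2 simultaneously chooses $j$, and play moves to the child $h_{ij}$. At a leaf, player~2 pays player~1 an amount in $[0,1]$. The depth $d_h$ is the largest number of moves from $h$ to a leaf, and $D$ is the depth of the root. Chance nodes are added in Remark~\ref{rem:chance}.

Let $v^h$ be the value of the subgame at $h$. It is the value of the matrix $(v_{ij})=(v^{h_{ij}})$. For a behavioral profile $\sigma$, let $u^h(\sigma)$ be the expected payoff in this subgame, and let
\[
U^h=u^h(br,\sigma_2),\qquad L^h=u^h(\sigma_1,br)
\]
be the payoffs when one of the players best responds. If $\sigma$ prescribes the distributions $p$ and $q$ at $h$, then
\begin{equation}\label{eq:br}
U^h=\max_i\sum_j q_jU^{h_{ij}},\qquad L^h=\min_j\sum_i p_iL^{h_{ij}}.
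\end{equation}
The profile is a \emph{subgame-perfect $\delta$-equilibrium} if in no subgame can a player gain more than $\delta$ by deviating. Since $L^h\le u^h(\sigma)\le U^h$, it suffices that $U^h-L^h\le\delta$ for all $h$.

\subsection{Hannan consistent algorithms}

In round $t$ of a bandit problem, an adversary who knows the past chooses rewards $x_i(t)\in[0,1]$. The algorithm simultaneously chooses an action $i(t)$ and observes only $x_{i(t)}(t)$. Its average regret is
\[
r(t)=\max_i\frac1t\sum_{s\le t}x_i(s)-\frac1t\sum_{s\le t}x_{i(s)}(s).
\]

\begin{definition}
An algorithm is \emph{$\eps$-Hannan consistent} ($\eps$-HC) if $\limsup_t r(t)\le\eps$ almost surely against every adversary. It has \emph{guaranteed exploration} if two copies of it playing each other almost surely use every joint action infinitely often.
\end{definition}

\subsection{Simultaneous move Monte Carlo tree search with averaging}

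Every inner node holds an independent copy of a bandit algorithm $A$ for each player. An iteration descends from the root to a leaf along the actions these copies select. On the way back, each visited node \emph{reports} a number $y$ to its parent, whose two algorithms are updated with the rewards $y$ and $1-y$.

Write $y^h(t)$ for the report of $h$ on its $t$-th visit. A leaf reports its payoff. For an inner node, consider two averages over its first $t$ visits:
\begin{align*}
g^h(t)&=\text{the mean of the reports that $h$ received},\\
m^h(t)&=\text{the mean of the payoffs at the leaves that were reached}.
\end{align*}
\emph{Nested averaging} sets $y^h=g^h$, and \emph{sample averaging} sets $y^h=m^h$. The output after $T$ iterations is the profile $\hat\sigma(T)$ of empirical action frequencies at all nodes. As in the earlier analyses, the tree is taken to be fully built. Growing it would add one rollout to each node's average, which affects none of the limits below.

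The sequence $y^h(1),y^h(2),\dots$ is determined by the random choices made inside the subtree of $h$. So at the $s$-th visit of $h$ we may define $a_{ij}(s)$ to be the report that $h_{ij}$ will give on its next visit. The algorithms at $h$, which choose $i(s)$ and $j(s)$, then face bandit problems with rewards $a_{i\,j(s)}(s)$ and $1-a_{i(s)\,j}(s)$. This is the reward assignment of \citet[Section~2.3.1]{kl2015}.

Write $f\lesssim f'$ for $\limsup(f-f')\le0$. If $A$ is $\eps$-HC with guaranteed exploration, then almost surely every node is visited infinitely often, and every inner node satisfies
\begin{equation}\label{eq:hc}
\max_i\frac1t\sum_{s\le t}a_{i\,j(s)}(s)-\eps\;\lesssim\;g^h(t)\;\lesssim\;\min_j\frac1t\sum_{s\le t}a_{i(s)\,j}(s)+\eps .
\end{equation}
The two halves of \eqref{eq:hc} are the definition of $\eps$-HC for the two players.

\section{Convergence of SM-MCTS-A}\label{sec:conv}

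\subsection{Asymptotic convergence with nested averaging}

\begin{theorem}\label{thm:main}
Run the search with nested averaging in a game of depth $D$, using an $\eps$-HC algorithm with guaranteed exploration. Almost surely, for every $\eta>0$ and all sufficiently large $T$, the profile $\hat\sigma(T)$ is a subgame-perfect $(2D^2\eps+\eta)$-equilibrium. In particular, it is a subgame-perfect $(2D(D+1)\eps+\eta)$-equilibrium.
\end{theorem}

\begin{proof}
Fix a run in which all nodes are visited infinitely often and \eqref{eq:hc} holds. Let $U^h$ and $L^h$ refer to $\hat\sigma(T)$. We show by induction on $d$ that every node with $d_h\le d$ satisfies
\begin{equation}\label{eq:ih}
|y^h-v^h|\lesssim d\eps,\qquad U^h-v^h\lesssim d(d+1)\eps,\qquad v^h-L^h\lesssim d(d+1)\eps .
\end{equation}
At a leaf all three differences are zero. Let $h$ be an inner node with $d_h\le d$, let $p,q$ be its empirical frequencies, and put
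\[
\alpha=\max_i\sum_jq_jv_{ij},\qquad \beta=\min_j\sum_ip_iv_{ij},\qquad\text{so that }\ \beta\le v^h\le\alpha .
\]
The hypothesis for the children gives $|a_{ij}(s)-v_{ij}|\lesssim e$, where $e=(d-1)\eps$. Replacing $a_{ij}(s)$ by $v_{ij}$ therefore changes each average in \eqref{eq:hc} by at most $e+o(1)$. It turns the maximum into $\alpha$ and the minimum into $\beta$, so
\begin{equation}\label{eq:key}
\alpha-(e+\eps)\;\lesssim\;g^h\;\lesssim\;\beta+(e+\eps).
\end{equation}
As $\beta\le v^h\le\alpha$ and $y^h=g^h$, this is the first claim of \eqref{eq:ih}. Comparing the two ends of \eqref{eq:key} also gives $\alpha-\beta\lesssim2d\eps$.

By \eqref{eq:br} and the hypothesis for the children,
\begin{equation}\label{eq:dev}
U^h\lesssim\alpha+d(d-1)\eps,\qquad L^h\gtrsim\beta-d(d-1)\eps .
\end{equation}
Both $\alpha-v^h$ and $v^h-\beta$ are at most $\alpha-\beta$, so the other two claims of \eqref{eq:ih} follow.

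Finally, subtracting the inequalities \eqref{eq:dev} gives $U^h-L^h\lesssim2d\eps+2d(d-1)\eps=2d^2\eps$. There are finitely many nodes, so the theorem follows.
\end{proof}

\subsection{Asymptotic convergence with sample averaging}

Inequality \eqref{eq:key} controls $g^h$, but under sample averaging the parent sees $m^h$. The induction of \citet[Section~3.1]{kl2015} takes the payoffs observed at $h$ to be $g^{h_{ij}}$, and so treats these two averages as equal. They are equal at nodes of depth one, but not higher up. Accounting for the difference gives the following.

\begin{theorem}\label{thm:sample}
With sample averaging, Theorem~\ref{thm:main} holds with $2D^2$ replaced by $2\cdot3^{D-1}+2D-2\le 3^D$. In particular, the bound $2D(D+1)\eps+\eta$ holds if $\eps=0$ or $D\le3$.
\end{theorem}

\begin{proof}
Repeat the induction, replacing $d\eps$ and $d(d+1)\eps$ in \eqref{eq:ih} by
\[
e_d=\tfrac12(3^d-1)\eps\qquad\text{and}\qquad s_d=e_d+d\eps .
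\]
Then \eqref{eq:key} holds with $e=e_{d-1}$. It gives $|g^h-v^h|\lesssim e+\eps$ and $\alpha-\beta\lesssim2(e+\eps)=s_d-s_{d-1}$. If $(i,j)$ was played $t_{ij}$ times in the first $t$ visits, then
\begin{equation}\label{eq:two}
m^h(t)=\sum_{i,j}\frac{t_{ij}}t\,y^{h_{ij}}(t_{ij}),\qquad
g^h(t)=\sum_{i,j}\frac{t_{ij}}t\cdot\frac1{t_{ij}}\sum_{n\le t_{ij}}y^{h_{ij}}(n).
\end{equation}
Both are within $e+o(1)$ of $\sum_{i,j}(t_{ij}/t)v_{ij}$. Hence $|m^h-v^h|\lesssim3e+\eps=e_d$. Inequality \eqref{eq:dev} holds with $s_{d-1}$ in place of $d(d-1)\eps$. This closes the induction and gives $U^h-L^h\lesssim s_d+s_{d-1}=(2\cdot3^{d-1}+2d-2)\eps$. For $D=1,2,3$ the constants are $2,8,22$, while $2D(D+1)$ equals $4,12,24$.
\end{proof}

\begin{remark}\label{rem:converge}
If the reports of the children converge, then \eqref{eq:two} gives $m^h-g^h\to0$. So on runs in which all sample means converge, the proof of Theorem~\ref{thm:main} applies to sample averaging and yields $2D^2$.
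\end{remark}

\begin{remark}[Chance nodes]\label{rem:chance}
Let chance nodes report by the same rule as other nodes, and do not count them in the depth. At such a node, $v$, $U$ and $L$ are the averages of the children's quantities under the chance distribution. By \eqref{eq:two}, its report is an average of the children's latest or mean reports, weighted by the empirical frequencies of the outcomes. These frequencies converge almost surely to the chance distribution. All the bounds above therefore pass through a chance node unchanged.
\end{remark}

\section{Counterexample and lower bound}\label{sec:lower}

We now show that the exponential constant in Theorem~\ref{thm:sample} is not an artifact of the proof.

\begin{theorem}\label{thm:lower}
Let $D\ge1$, and let $\eps>0$ be rational with $\eps\,(49/48)^{D-1}\le\frac12$. There are a game of depth $D$ and an $\eps$-HC algorithm with guaranteed exploration such that, under sample averaging and with probability at least $\frac12$,
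\[
\limsup_{T\to\infty}\Bigl(u\bigl(\hat\sigma(T)\bigr)-u\bigl(\hat\sigma_1(T),br\bigr)\Bigr)\ge\frac\eps2\Bigl(\frac{49}{48}\Bigr)^{D-1}.
\]
\end{theorem}

For $D=1000$ and $\eps=10^{-10}$, the right-hand side exceeds $0.04$, while $2D(D+1)\eps<0.0003$.

The idea is that a child which is not being visited keeps its report frozen. The parent leaves each child idle while that child's mean loss is at its peak, and so earns negative regret against it. It then spends this credit on a bad action, which makes its own peak higher than that of its children by a constant factor. We first describe an ideal run, and then an $\eps$-HC algorithm that imitates it.

\begin{example}\label{ex:script}
\emph{The game.} Player~1 has only one action at every node, and we call the payoff the \emph{loss} of player~2. The game $G_0$ is a leaf with loss $0$. The root of $G_d$ has $d+2$ actions. The actions $\lef$ and $\rig$ lead to copies of $G_{d-1}$. The other $d$ actions, one of which is called $\quit$, lead to leaves with loss $1$. We use $G_D$, which has value $0$.

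\emph{The parameters.} Let $\lambda_0=0$, and for $1\le d\le D$ let $\lambda_d=4\eps(49/24)^{d-1}$ and $b_d=\lambda_d-2\lambda_{d-1}$. For $0\le d\le D$ let
\[
z_d=2^{d+1},\qquad w_d=2^d+\lambda_d,\qquad \ell_d=z_d+w_d,\qquad P_d=\lambda_d/\ell_d .
\]
Then $z_d=2z_{d-1}$ and $w_d=2w_{d-1}+b_d$, and $P_d$ increases with $d$. Also $P_1<2\eps/3$, and $b_{d+1}=\lambda_d/24$ for $d\ge1$. The assumption on $\eps$ gives $\lambda_d\le2^d$, so for $d\ge1$
\begin{equation}\label{eq:par}
2^d\le w_d\le z_d,\qquad P_d\ge\frac{\lambda_d}{2^{d+2}}=\frac\eps2\Bigl(\frac{49}{48}\Bigr)^{d-1}.
\end{equation}
Let $Q$ be a common denominator of the $\lambda_d$, and put $M_k=Q\cdot k!$ and $S_k=M_1+\dots+M_k$. Note that $S_{k-1}=o(M_k)$ and $S_k^{3/4}=o(S_{k-1})$.

\emph{The script.} A node of depth $d$ divides its own visits into epochs $k=1,2,\dots$. Epoch $k$ has five phases:
\begin{center}
\begin{tabular}{r|ccccc}
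phase&1&2&3&4&5\\\hline
action&$\lef$&$\rig$&$\lef$&$\rig$&$\quit$\\
visits&$z_{d-1}M_k$&$z_{d-1}M_k$&$w_{d-1}M_k$&$w_{d-1}M_k$&$b_dM_k$
\end{tabular}
\end{center}
\end{example}

\begin{lemma}\label{lem:script}
If every node follows the script, then the root reports $P_D$ at the end of each of its epochs, and $\limsup_tr(t)\le2\eps/3$ at every node.
\end{lemma}

\begin{lemma}\label{lem:wrap}
There is an $\eps$-HC algorithm with guaranteed exploration such that, with probability at least $\frac12$, the root's report after $T$ iterations differs by $o(1)$ from its report in the scripted run.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Only one player has choices, so $u^h(\hat\sigma)$ and $m^h$ satisfy the same recursion, namely the first identity in \eqref{eq:two}. Thus $u(\hat\sigma(T))$ equals the root's report, while a best response of player~2 has loss $0$. By Lemmas~\ref{lem:script} and~\ref{lem:wrap}, with probability at least $\frac12$ this report is $P_D+o(1)$ along an infinite sequence of iterations. Now apply \eqref{eq:par}.
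\end{proof}

\section{Conclusion}\label{sec:concl}

Inequality \eqref{eq:key} bounds at once the error of a node's average and the gain from deviating at that node, and a single induction then gives convergence. With Hannan consistent selection ($\eps=0$), both averaging rules approach the set of subgame-perfect equilibria. For $\eps>0$ their worst cases differ, as Table~\ref{tab:sum} shows.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|c|c|}
&nested averaging&sample averaging\\\hline
upper bound&$2D^2\eps$&$(2\cdot3^{D-1}+2D-2)\eps$\\
lower bound&not studied here&$\frac12(49/48)^{D-1}\eps$ for small $\eps$\\\hline
\end{tabular}
\caption{Worst-case eventual equilibrium error with $\eps$-HC selection and guaranteed exploration.}\label{tab:sum}
\end{table}

We have not determined the correct base of the exponential, or the least depth at which $2D(D+1)$ fails for sample averaging. The algorithm in our counterexample is artificial. It does not rule out a polynomial bound for Exp3, or for the regret matching used by \citet{becker2025}. By Remark~\ref{rem:converge}, it would be enough to show that their sample means converge.

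\appendix
\section{Proofs}

\subsection{The scripted run}

\begin{proof}[Proof of Lemma~\ref{lem:script}]
Asymptotic notation refers to $k\to\infty$. We regard $G_0$ as having epochs of $\ell_0M_k$ visits without loss. Call the first $z_dM_k$ visits of an epoch its \emph{quiet part}, and the other $w_dM_k$ visits its \emph{loud part}. During epoch $k$ of a node, its left and right children go through their own epoch $k$. Their quiet parts fill phases 1 and 2, and their loud parts fill phases 3 and 4.

\medskip\noindent\textbf{Step 1: The peaks.}
By induction on $d$, at a node of depth $d$ the quiet part has no loss, and epoch $k$ has total loss $(2\lambda_{d-1}+b_d)M_k=\lambda_dM_k$. Its mean loss is thus $P_d$.

Also by induction, every initial segment of an epoch has mean loss at most $P_d$. Indeed, a segment ending before phase 5 consists of initial segments of the children's epochs, so its mean is at most $P_{d-1}\le P_d$. During phase 5 the mean increases to $P_d$.

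Hence the node's reports never exceed $P_d$, and they equal $P_d$ at the end of each epoch. At depth one the average regret equals the report, so it is at most $P_1<2\eps/3$.

\medskip\noindent\textbf{Step 2: Sums of reports.}
Let $1\le d<D$ and $k\ge2$. The reports in the quiet part of epoch $k$ sum to
\begin{equation}\label{eq:quiet}
\sum_{n\le z_dM_k}\frac{\lambda_dS_{k-1}}{\ell_dS_{k-1}+n}
\le\lambda_dS_{k-1}\log\Bigl(1+\frac{z_dM_k}{\ell_dS_{k-1}}\Bigr)=o(M_k).
\end{equation}
At any time in phase 3, the epoch so far consists of two pieces. One is an initial segment of the left child's epoch, with at most $\ell_{d-1}M_k\le2z_{d-1}M_k$ visits. The other is $z_{d-1}M_k$ visits to the right child, without loss. The mean loss of the epoch so far is therefore at most $\frac23P_{d-1}$. Earlier epochs add $o(1)$, so the reports in phase 3 are at most $\frac23P_d+o(1)$.

Phase 3 has $w_{d-1}M_k$ visits, and \eqref{eq:par} together with $w_0=1$ gives $w_{d-1}P_d/3\ge\lambda_d/24=b_{d+1}$. All other reports are at most $P_d$. So the reports in the loud part sum to at most
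\begin{equation}\label{eq:loud}
(w_dP_d-b_{d+1})M_k+o(M_k).
\end{equation}

\medskip\noindent\textbf{Step 3: The regret at depth $d\ge2$.}
Write $z,w,P$ for $z_{d-1},w_{d-1},P_{d-1}$, and $b$ for $b_d$. The regret against an action with loss $1$ is never positive. Let $R_\lef$ and $R_\rig$ be the cumulative regrets against the other two actions. In each round, $R_\lef$ changes by the report received minus the next report of the left child, and likewise for $R_\rig$. The next report of a child that has just finished epoch $k-1$ or $k$ is $P-o(1)$. In epoch $k$ the following happens.
\begin{enumerate}
\item In phase 1, $R_\lef$ is constant. The right child has just finished epoch $k-1$, so $R_\rig$ grows by at most $o(1)$ per round. By \eqref{eq:quiet}, its total change is $-zPM_k+o(M_k)$.
\item In phase 2, $R_\rig$ is constant. By \eqref{eq:quiet}, $R_\lef$ rises by at most $o(M_k)$.
\item In phase 3, $R_\lef$ is constant. By \eqref{eq:loud} and $w\le z$, $R_\rig$ rises by at most $(zP-b)M_k+o(M_k)$.
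\item In phase 4, $R_\rig$ is constant. The left child has just finished epoch $k$, so $R_\lef$ grows by at most $o(1)$ per round. By \eqref{eq:loud}, its total change is at most $-bM_k+o(M_k)$.
\item In phase 5, each regret rises by at most $bM_k$.
\end{enumerate}
Both regrets enter the epoch at no more than $\ell_dS_{k-1}=o(M_k)$. By the list above, they remain at most $o(M_k)$ throughout it. In phases 2--5 this is $o(t)$, because $t\ge zM_k$. In phase 1 they start from at most $o(M_{k-1})$, by the bound for the previous epoch, and grow by at most $o(1)$ per round. So they are at most $o(t)$ there too, and $\limsup_tr(t)\le0$.
\end{proof}

\subsection{Making the script Hannan consistent}

We use two standard results. First, for every finite number of actions there is a $0$-HC bandit algorithm $H$ against adaptive adversaries (\citealp{auer2002}; \citealp[Chapter~6]{cbl2006}). Second, martingale differences $\xi_t$ with $\sum_t\mathbf E\,\xi_t^2/t^2<\infty$ satisfy $\frac1t\sum_{s\le t}\xi_s\to0$ almost surely \citep[Theorem~2.18]{hall1980}.

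\begin{proof}[Proof of Lemma~\ref{lem:wrap}]
\textbf{Step 1: The algorithm.}
For $N\in\mathbb N\cup\{\infty\}$, we define an algorithm $A_N$ with $K$ actions. In round $t$ it \emph{explores} with probability $t^{-1/4}$, independently of the past, by playing a uniformly random action. Following \citet{auer2002}, it sets $\hat x_i(t)=Kt^{1/4}x_i(t)$ if it explores and picks $i$, and $\hat x_i(t)=0$ otherwise. It computes the estimate
\[
\hat r(t)=\max_i\frac1t\sum_{s\le t}\bigl(\hat x_i(s)-x_{i(s)}(s)\bigr).
\]
When it does not explore, it plays the $t$-th action of the script for depth $K-2$, or its first action if $K-2\notin\{1,\dots,D\}$. It does so until the first $t\ge N$ with $\hat r(t)>\eps$, which we call the \emph{alarm}. After the alarm, all non-exploring rounds are handed to a copy of $H$ that sees only those rounds.

\medskip\noindent\textbf{Step 2: For finite $N$, $A_N$ is $\eps$-HC with guaranteed exploration.}
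The variables $\hat x_i(t)-x_i(t)$ are martingale differences with second moments at most $Kt^{1/4}$. Hence $\hat r(t)-r(t)\to0$ almost surely, for finite and infinite $N$ alike. By the strong law for independent indicators, almost surely only $O(t^{3/4})$ of the first $t$ rounds explore.

If the alarm never sounds, then $\limsup r=\limsup\hat r\le\eps$. If it sounds, then $H$ plays all but $o(t)$ of the first $t$ rounds, so $\limsup r\le0$.

Two copies with $K$ and $K'$ actions explore into a given joint action in round $t$ with probability $t^{-1/2}/(KK')$, independently across rounds. By the second Borel--Cantelli lemma, this happens infinitely often.

\medskip\noindent\textbf{Step 3: $A_\infty$ tracks the script.}
Run $A_\infty$ at every node of $G_D$. Mark quantities of the scripted run by ${}^\circ$, and let $Y^h(t)$ be the total sampled loss in the first $t$ visits of $h$. Almost surely, the number of uses of each action in these visits differs from its scripted value by $O(t^{3/4})$. Now $Y^h$ is the sum of the children's totals, and each total changes by at most $1$ per visit. Induction on depth therefore gives
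\[
Y^h(t)=Y^{h,\circ}(t)+O(t^{3/4}).
\]
In particular, the root's report differs from the scripted one by $o(1)$.

Suppose that visit $t$ of $h$ lies in epoch $k$, so that $t=O(S_k)$. The scripted visit counts of its left and right children are at least $S_{k-1}$. Their actual counts and total losses differ from the scripted ones by $O(S_k^{3/4})=o(S_{k-1})$. Their next reports thus differ from the scripted ones by $o(1)$.

So at $h$ the reward vectors of the two runs differ by $o(1)$, and the actions differ in only $o(t)$ of the first $t$ rounds. Hence $r(t)-r^\circ(t)\to0$. By Lemma~\ref{lem:script} and Step 2, almost surely $\limsup\hat r\le2\eps/3$ at every node. This also holds for player~1, who has one action and no regret.

\medskip\noindent\textbf{Step 4: Choosing $N$.}
By Step 3, in the run of $A_\infty$ there are almost surely only finitely many rounds, over all nodes, with $\hat r(t)>\eps$. Choose a finite $N$ such that, with probability at least $\frac12$, none of them has $t\ge N$. On this event, the run of $A_N$ with the same random choices never raises an alarm, and it coincides with the run of $A_\infty$. Thus $A_N$ has all the required properties.
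\end{proof}

\end{document}
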